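\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{Erd\H{o}s--Szekeres without general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $ES_\ell(n)$ be the least $N$ such that among any $N$ points in the plane some $\ell$ are collinear or some $n$ are in convex position. Conlon, Fox, He, Mubayi, Suk and Verstraete~\cite{C24} proved that $ES_\ell(n)$ lies between $(3\ell-1)2^{n-5}$ and $\ell^2\, 2^{n+O(\sqrt{n\log n})}$, leaving open the dependence on $\ell$. We show that, uniformly in $\ell$,
$$ES_\ell(n)=\ell\cdot 2^{n+O(\sqrt{n\log n})}.$$
We also solve the corresponding problem for cups and caps exactly, for every $\ell\geq 54$.
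\end{abstract}

\section{Introduction}

When the hypothesis of general position is dropped from the convex polygon problem of Erd\H{o}s and Szekeres, one arrives at the following question. Throughout, a set is in \emph{convex position} if each of its points is a vertex of its convex hull, and logarithms are binary.

\vskip 10pt
\noindent {\bf The big line or big convex polygon problem.}
Given $\ell,n\geq 3$, find the least integer $ES_\ell(n)$ such that every set of $ES_\ell(n)$ points in the plane includes $\ell$ collinear points or $n$ points in convex position.
\vskip 10pt

The case $\ell=3$ is classical. Erd\H{o}s and Szekeres~\cite{ES35,ES60} placed $ES_3(n)$ between $2^{n-2}+1$ and $\binom{2n-4}{n-2}+1$, and Suk~\cite{Suk} proved that $ES_3(n)=2^{n+o(n)}$. Holmsen, Mojarrad, Pach and Tardos~\cite{HMPT} reduced the error term to $O(\sqrt{n\log n})$, and a new upper bound was recently given by Hu, Shao and Shen~\cite{HSS}.

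For general $\ell$, Conlon, Fox, He, Mubayi, Suk and Verstraete~\cite{C24} proved that
$$(3\ell-1)2^{n-5}<ES_\ell(n)<\ell^2\cdot 2^{n+C\sqrt{n\log n}},$$
and left open the correct dependence on $\ell$. Their bounds give $ES_\ell(n)=\ell\, 2^{n+o(n)}$ when $\ell=2^{o(n)}$. For $\ell\geq 2^n$ the same estimate follows by combining Suk's theorem with the results of Payne and Wood~\cite{PW} on subsets in general position. In between, the gap is exponential: for $\ell=2^{n/2}$ these results locate $ES_\ell(n)$ only between $2^{3n/2-O(1)}$ and $2^{2n+o(n)}$.

We show that the dependence on $\ell$ is linear in the whole range. For large $n$ and $\ell$ we also raise the lower bound by a factor of about $4/3$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $\ell,n\geq 3$,
$$(\ell-1)2^{n-3}-(\ell-3)2^{\lceil n/2\rceil-2}<ES_\ell(n)\leq \ell\cdot 2^{n+C\sqrt{n\log n}}.$$
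\end{theorem}

Our second result is exact. List a set of points with distinct $x$-coordinates from left to right, and call the segments between consecutive points its \emph{edges}. The set is a \emph{cup} if the slopes of its edges strictly increase, and a \emph{cap} if they strictly decrease. Let $F_\ell(a,b)$ be the largest size of a set with distinct $x$-coordinates and no $\ell$ collinear points, in which every cup has at most $a$ edges and every cap has at most $b$ edges. The cups-caps theorem~\cite{ES35,ES60} states that
\begin{equation}\label{e:ES}
F_3(a,b)=\binom{a+b}{a}.
\end{equation}
For $a,b\geq 1$ it is shown in~\cite{C24} that
$$\frac{\ell-1}{2}\binom{a+b}{a}-\frac{\ell-3}{2}\binom{a+b-2}{a-1}\leq F_\ell(a,b)\leq C\bigl(\ell+\min(a,b)\bigr)\binom{a+b}{a}.$$
Put $D(a,b)=0$ if $a$ and $b$ are both odd, and $D(a,b)=\binom{\lfloor a/2\rfloor+\lfloor b/2\rfloor}{\lfloor a/2\rfloor}$ otherwise.

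\begin{theorem}\label{thm:cups}
For all $a,b\geq 0$ and $\ell\geq 54$,
$$F_\ell(a,b)=\frac{\ell-1}{2}\binom{a+b}{a}-\frac{\ell-3}{2}\,D(a,b).$$
The right side is a lower bound on $F_\ell(a,b)$ for every $\ell\geq 3$.
\end{theorem}

Since $F_\ell$ is nondecreasing in $\ell$, it follows that $F_\ell(a,b)=O\bigl(\ell\binom{a+b}{a}\bigr)$ for all $\ell\geq 3$. We do not determine the exact value for $4\leq\ell\leq 53$. For other relatives of the problem see the survey~\cite{MS00}, and for a dual version with concurrent lines see~\cite{F24}.

Both upper bounds rest on an idea of Norin and Yuditsky~\cite{NY}, which has its roots in an argument of Seidenberg~\cite{Sei}. They attach to each point a word in two letters, by sorting the slopes at which the cups and caps ending there can be extended. In general position different points get different words. With collinear points this fails, but only along few lines, as was observed in~\cite{C24} for the closely related encoding of Moshkovitz and Shapira~\cite{MS14}.

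We add two things. First, a point whose slopes are tied receives a whole cube of words, and Theorem~\ref{thm:cups} becomes a question about packing these cubes. Second, words belonging to different ranges of slopes can be used simultaneously, at the cost of a single factor $\ell$. This replaces the appeal to Dilworth's theorem in Suk's argument, which in~\cite{C24} makes one pay this factor twice. The encoding is set up in Section~\ref{sec:words}, and Theorems~\ref{thm:cups} and~\ref{thm:main} are proved in Sections~\ref{sec:cups} and~\ref{sec:main}.

\section{Encoding points with ties}\label{sec:words}

Let $P=\{p_1,\ldots,p_m\}$ have distinct $x$-coordinates, increasing with the index, and let $f(i,j)$ be the slope of the line $p_ip_j$. Fix a set $I\subseteq\mathbb{R}$. An \emph{$I$-cup} is a cup in $P$ all of whose edges have slopes in $I$, and \emph{$I$-caps} are defined in the same way. Suppose that every $I$-cup has at most $a$ edges and every $I$-cap has at most $b$ edges. Following~\cite{NY}, we attach two lists of numbers to the point $p_i$.
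\begin{itemize}
\item For $1\leq x\leq a$, let $\alpha^i(x)$ be the least slope of the last edge of an $I$-cup with $x$ edges ending at $p_i$, or $+\infty$ if there is no such cup.
\item For $1\leq y\leq b$, let $\beta^i(y)$ be the greatest slope of the last edge of an $I$-cap with $y$ edges ending at $p_i$, or $-\infty$ if there is no such cap.
\end{itemize}
Deleting the first point of a cup or a cap shows that $\alpha^i$ is nondecreasing and $\beta^i$ is nonincreasing.

Let $\mc{L}^{a,b}$ be the set of words with $a$ letters $\alpha$ and $b$ letters $\beta$. In such a word we number the letters $\alpha$ from left to right as $\alpha_1,\ldots,\alpha_a$, and the letters $\beta$ from right to left as $\beta_1,\ldots,\beta_b$. The word is \emph{compatible} with $p_i$ if substituting $\alpha^i(x)$ for each $\alpha_x$ and $\beta^i(y)$ for each $\beta_y$ produces a nondecreasing sequence.

A real number $s$ is a \emph{tie} of $p_i$ if it is a value of both $\alpha^i$ and $\beta^i$. In a compatible word, the letters with value $s$ form a block of consecutive positions. Let $L_i$ be the compatible word in which, inside every such block, all letters $\alpha$ precede all letters $\beta$. This is the word used in~\cite{NY}.

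If $s$ is a tie of $p_i$, then the line through $p_i$ with slope $s$ contains a point of $P$ to the left of $p_i$. We say that this line is \emph{active at $p_i$} if it also contains a point of $P$ to the right of $p_i$. Let $d(p_i)$ be the number of lines active at $p_i$. Finally, let $\mc{W}_i$ be the set of words obtained from $L_i$ by choosing any set of lines active at $p_i$ and exchanging, in each of the corresponding blocks, the last $\alpha$ with the first $\beta$. Thus $\mc{W}_i$ consists of $2^{d(p_i)}$ words, all compatible with $p_i$. See Figure~\ref{fig:example}.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{|c|c|r|r|r|c|c|}
\hline
$i$ & $p_i$ & $\alpha^i(1)$ & $\beta^i(1)$ & $\beta^i(2)$ & $L_i$ & $\mc{W}_i$\\ \hline
1 & $(0,0)$ & $\infty$ & $-\infty$ & $-\infty$ & $\beta\beta\alpha$ & $\beta\beta\alpha$\\ \hline
2 & $(1,1)$ & $1$ & $1$ & $-\infty$ & $\beta\alpha\beta$ & $\beta\alpha\beta,\ \beta\beta\alpha$\\ \hline
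3 & $(2,2)$ & $1$ & $1$ & $-\infty$ & $\beta\alpha\beta$ & $\beta\alpha\beta$\\ \hline
4 & $(3,0)$ & $-2$ & $0$ & $-1/2$ & $\alpha\beta\beta$ & $\alpha\beta\beta$\\ \hline
\end{tabular}
\end{center}
\caption{\label{fig:example} The words of a four-point set, with $I=\mathbb{R}$, $a=1$ and $b=2$.}
\end{figure}

The next lemma is the basic inequality of~\cite{NY}, adapted to strict cups and caps.

\begin{lemma}\label{lem:basic}
Let $i<j$ and $s=f(i,j)\in I$. Then there are $x$ and $y$ with
$$\alpha^j(x)\leq s\leq\alpha^i(x)\qquad\text{and}\qquad \beta^i(y)\leq s\leq\beta^j(y).$$
\end{lemma}

\begin{proof}
Let $x$ be the largest number of edges in an $I$-cup whose last edge is $p_ip_j$. Then $1\leq x\leq a$ and $\alpha^j(x)\leq s$. If $\alpha^i(x)<s$, then an $I$-cup with $x$ edges ending at $p_i$ can be extended by $p_j$, contrary to the choice of $x$. The same argument with caps gives $y$.
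\end{proof}

\begin{corollary}\label{cor:active}
Let $i<j$ and $f(i,j)\in I$, and let $W\in\mc{W}_i\cap\mc{W}_j$. Then the line $p_ip_j$ is active at $p_i$ or at $p_j$. If $W=L_j$, then it is active at $p_i$.
\end{corollary}

\begin{proof}
Take $s,x,y$ as in Lemma~\ref{lem:basic}. If $\alpha_x$ precedes $\beta_y$ in $W$, then $\alpha^i(x)\leq\beta^i(y)$, so both values equal $s$. Hence $s$ is a tie of $p_i$, and the point $p_j$ makes the line active at $p_i$.

If $\beta_y$ precedes $\alpha_x$, then $\beta^j(y)\leq\alpha^j(x)$, so again both values equal $s$. Thus $s$ is a tie of $p_j$, and its block in $W$ has a $\beta$ before an $\alpha$. This can happen only if $W\neq L_j$ and the line is active at $p_j$.
\end{proof}

The following consequence is all that the upper bound in Theorem~\ref{thm:main} needs from this section.

\begin{corollary}\label{cor:two}
Suppose that $P$ has no $\ell$ collinear points, and no two points on a horizontal or a vertical line. Suppose that its cups and caps with positive slopes have at most $a$ and $b$ edges, respectively, and that its cups and caps with negative slopes have at most $c$ and $d$ edges, respectively. Then
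$$|P|\leq \ell\,(a+c+1)\binom{a+b}{a}\binom{c+d}{c}.$$
\end{corollary}

\begin{proof}
Apply the construction with $I=(0,\infty)$ and with $I=(-\infty,0)$, and classify the points by the resulting pair of words $L_i$ in $\mc{L}^{a,b}\times\mc{L}^{c,d}$. Let $p$ be the leftmost point of a class. By Corollary~\ref{cor:active}, every other point of the class lies on a line which is active at $p$ in one of the two encodings. There are at most $a+c$ such lines, so the class has at most $1+(a+c)(\ell-2)$ points.
\end{proof}

\section{Proof of Theorem~\ref{thm:cups}}\label{sec:cups}

Call a word \emph{even} or \emph{odd} according to the parity of the number of pairs of positions holding a $\beta$ followed, not necessarily immediately, by an $\alpha$. Let $e(a,b)$ and $o(a,b)$ count the even and the odd words in $\mc{L}^{a,b}$. Both are taken to be $0$ if $a$ or $b$ is negative.

Prefixing a word by $\alpha\alpha$ or $\beta\beta$ preserves its parity, while the prefixes $\alpha\beta$ and $\beta\alpha$ produce words of opposite parities. Therefore, for $a,b\geq 1$,
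$$e(a,b)=e(a-2,b)+e(a,b-2)+\binom{a+b-2}{a-1},$$
and $o$ satisfies the same recurrence. As $e=1$ and $o=0$ when $a$ or $b$ is zero, induction gives $e(a,b)-o(a,b)=D(a,b)$. So the right side in Theorem~\ref{thm:cups} equals
$$G(a,b):=e(a,b)+(\ell-2)\,o(a,b),$$
and for $a,b\geq 1$ we have
\begin{equation}\label{e:rec}
G(a,b)=G(a-2,b)+G(a,b-2)+(\ell-1)\binom{a+b-2}{a-1}.
\end{equation}

We begin with the lower bound.

\begin{lemma}\label{lem:construction}
For all $\ell\geq 3$ and $a,b\geq 0$ we have $F_\ell(a,b)\geq G(a,b)$.
\end{lemma}

\begin{proof}
We build a suitable set $X(a,b)$ of size $G(a,b)$ by induction. It is empty if $a$ or $b$ is negative, and otherwise it is a single point if $a$ or $b$ is zero. Let $a,b\geq 1$. By~(\ref{e:ES}) there is a set $B_0$ of $\binom{a+b-2}{a-1}$ points in general position whose cups and caps have at most $a-1$ and $b-1$ edges, respectively.

Shrink the sets $A=X(a-2,b)$, $B_0$ and $C=X(a,b-2)$ by the map $(x,y)\mapsto(\varepsilon x,\varepsilon^2y)$, with $\varepsilon$ small, and move them next to $(0,0)$, $(1,3)$ and $(2,4)$, respectively. Form $B$ by replacing each point of $B_0$ with $\ell-1$ points on a segment of slope $4$ through it. Take these segments so short that their $x$-ranges are disjoint, lines meeting two of them have slope close to $0$, and triples from three different segments have the same orientation as in $B_0$. Put $X(a,b)=A\cup B\cup C$. By~(\ref{e:rec}) it has $G(a,b)$ points.

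The pairs of points fall into five types, listed by increasing slope:
\begin{itemize}
\item \emph{flat} pairs, with slope near $0$, which lie in $A$, in $C$, or on two different segments of $B$;
\item pairs of types $BC$, $AC$ and $AB$, with slopes near $1$, $2$ and $3$;
\item \emph{short} pairs, with slope $4$, which lie on one segment of $B$.
\end{itemize}
The two edges of a collinear triple have the same type, so both are flat or both are short. Hence a collinear triple lies in $A$, in $C$, or on one segment of $B$, and no $\ell$ points are collinear.

A cup begins with a flat part, possibly a single point, contained in one of $A$, $B$, $C$. The rest is empty, or one edge, or an $AB$ edge followed by a short edge. According as the flat part lies in $A$, $B$ or $C$, the cup therefore has at most $(a-2)+2$, $(a-1)+1$ or $a+0$ edges.

A cap ends with a flat part. What precedes it is empty, or one edge, or a short or $AB$ edge followed by a $BC$ edge. According as the flat part lies in $A$, $B$ or $C$, the cap has at most $0+b$, $1+(b-1)$ or $2+(b-2)$ edges.
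\end{proof}

For the upper bound, let $\ell\geq 54$, let $P$ be a set as in the definition of $F_\ell(a,b)$, and encode it with $I=\mathbb{R}$. For a word $W$ put $S_W=\{p_i: W\in\mc{W}_i\}$. Corollary~\ref{cor:active} gives the following.

\begin{claim}\label{c:line}
Every line is active at all but at most one of its points in $S_W$. In particular, it contains at most $\ell-2$ points of $S_W$.
\end{claim}

The second statement holds because a line is never active at its leftmost or rightmost point of $P$, and so is active at no more than $\ell-3$ points.

\begin{claim}\label{c:size}
Let $j\geq 1$, and let $S$ be the set of points $p\in S_W$ with $d(p)\leq j$. Then $|S|\leq\ell-2+2j^2$. If $j=1$ and $|S|\geq 4$, then $S$ is collinear.
\end{claim}

\begin{proof}
Let $k=|S|$. We may assume $k\geq 2$. Let $\Lambda_0$ be a line containing the largest number $t\geq 2$ of points of $S$. Let $\Sigma$ be the sum of $|\Lambda\cap S|-1$ over all lines $\Lambda$ spanned by $S$. By Claim~\ref{c:line} we have $\Sigma\leq jk$.

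The line $\Lambda_0$ contributes $t-1$ to $\Sigma$. For each point of $\Lambda_0\cap S$, the other lines through it contribute $k-t$ in total. Also, a line with $r$ points of $S$ contributes at least $r(r-1)/t$. Hence
\begin{equation}\label{e:count}
jk\geq (t-1)+t(k-t)\qquad\text{and}\qquad jk\geq k(k-1)/t.
\end{equation}
If $t\geq 2j$, the first inequality gives $(k-t)(t-j)\leq jt$, so $k\leq t+2j\leq\ell-2+2j$. If $t<2j$, the second gives $k\leq 1+jt\leq 2j^2$.

For $j=1$ the first inequality in~(\ref{e:count}) reads $(k-t)(t-1)\leq 1$, which forces $k=t$ or $k=3$.
\end{proof}

Each exchange in the definition of $\mc{W}_i$ changes the parity of the word. So if $\mc{W}_i$ has no odd word, then $d(p_i)=0$ and $L_i$ is even. By Corollary~\ref{cor:active} two such points have different words, and there are at most $e(a,b)$ of them. It remains to show that at most $(\ell-2)\,o(a,b)$ points have an odd word. We let each of these points distribute a unit of weight among its odd words, in such a way that no word receives more than $\ell-2$.

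Call a point with an odd word \emph{light} if $d(p)\leq 1$. A light point has exactly one odd word, while a point with $d(p)=d\geq 2$ has $2^{d-1}$ of them. Call an odd word $W$ \emph{crowded} if $S_W$ contains at least $\ell-27$ light points. By Claim~\ref{c:size} these light points then lie on one line, which we denote by $\Lambda_W$. A crowded word $W\in\mc{W}_i$ is \emph{bad} for $p_i$ if $p_i\notin\Lambda_W$. Note that no word is bad for a light point.

\begin{claim}\label{c:bad}
If some word is bad for $p$, then $d(p)\geq 26$. At most $2d(p)$ words are bad for $p$.
\end{claim}

\begin{proof}
Let $W$ be bad for $p$. By Claim~\ref{c:line}, the line $\Lambda_W$ is active at no fewer than $\ell-28$ light points $q\in S_W$. Such a point has no other active line, so by Corollary~\ref{cor:active} the line $pq$ is active at $p$. These lines are distinct, and thus $d(p)\geq\ell-28\geq 26$.

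A light point has only one odd word, so different bad words give disjoint sets of points $q$. The lines active at $p$ contain at most $(\ell-2)d(p)$ points other than $p$. Hence the number of bad words is at most $(\ell-2)d(p)/(\ell-28)\leq 2d(p)$.
\end{proof}

Let each point with an odd word divide its unit of weight equally among those of its odd words which are not bad for it. Define the nonincreasing function
$$w(d)=\begin{cases}1&\text{if } d\leq 1,\\ 2^{1-d}&\text{if } 2\leq d\leq 5,\\ 2^{2-d}&\text{if } d\geq 6.\end{cases}$$
Since $2d\leq 2^{d-2}$ for $d\geq 6$, Claim~\ref{c:bad} shows that the division is possible, and that a point $p$ gives at most $w(d(p))$ to any one word.

A crowded word $W$ receives weight only from points of $S_W\cap\Lambda_W$, so it receives at most $\ell-2$ by Claim~\ref{c:line}. Now let $W$ be odd and not crowded, and let $N_j$ be the number of points $p\in S_W$ with $d(p)\leq j$. Then $N_1\leq\ell-28$, and $N_j\leq\ell-2+2j^2$ by Claim~\ref{c:size}. Using $\sum_{j\geq 1}j^22^{-j}=6$, one finds
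$$\sum_{j\geq 2}\bigl(w(j)-w(j+1)\bigr)j^2=1+\frac98+1+0+\frac{51}{16}=\frac{101}{16}.$$
Therefore the weight received by $W$ is at most
$$\sum_{j\geq 1}\bigl(w(j)-w(j+1)\bigr)N_j\leq\frac{\ell-28}{2}+\frac{\ell-2}{2}+\frac{101}{8}<\ell-2.$$
Thus $|P|\leq e(a,b)+(\ell-2)\,o(a,b)$. Together with Lemma~\ref{lem:construction}, this proves Theorem~\ref{thm:cups}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For the lower bound we use the sets of Lemma~\ref{lem:construction} as the blocks in the construction of Erd\H{o}s and Szekeres~\cite{ES60}, much as is done in~\cite{C24}. For $0\leq i\leq n-2$, place a small flattened copy $X_i$ of $X(i,n-2-i)$ next to the point $(i,i^2)$. We can arrange that no line meets three blocks, and that every line through two points of a block passes above all earlier blocks and below all later ones. Then the union has no $\ell$ collinear points. Its size is
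$$\sum_{i=0}^{n-2}G(i,n-2-i)=(\ell-1)2^{n-3}-(\ell-3)2^{\lceil n/2\rceil-2},$$
because $\sum_{a+b=r}D(a,b)=2^{\lceil r/2\rceil}$.

Let $Z$ be a subset in convex position, and let $X_i$ and $X_j$ be the first and last blocks that it meets. If $i=j$ and $|Z|\geq 2$, then $Z$ is the union of a cup and a cap with common ends, so $|Z|\leq n-2$.

Suppose that $i<j$, and choose $z\in Z\cap X_i$ and $z'\in Z\cap X_j$. The set $Z\cap X_i$ is a cup, since the middle point of a three-point cap in $X_i$ lies inside the triangle formed by the other two points and $z'$. Symmetrically, $Z\cap X_j$ is a cap. If $Z$ had two points $q,q'$ in an intermediate block, then the line $qq'$ would separate $z$ from $z'$, while the line $zz'$ would not separate $q$ from $q'$. This is impossible for four points in convex position. Hence
$$|Z|\leq (i+1)+(j-i-1)+(n-1-j)=n-1,$$
and the lower bound follows.

For the upper bound we follow the plan of Suk~\cite{Suk} and of~\cite{HMPT}. It starts from the positive fraction theorem of B\'ar\'any and Valtr~\cite{BV}, in a form close to that of P\'or and Valtr~\cite{PV}. A version allowing collinear points appears in~\cite{C24}. We give a short proof of the statement that we need.

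\begin{lemma}\label{lem:fraction}
Let $K\geq 1$, and let $P$ be a set of $N\geq\ell\,2^{108K}$ points with distinct $x$-coordinates and no $\ell$ collinear points. After reflecting $P$ in the $x$-axis if necessary, there are points $z_0,\ldots,z_K$ and sets $Y_1,\ldots,Y_K\subseteq P$, each of size at least $N/2^{108K}$, such that
$$z_0,y_1,z_1,y_2,\ldots,y_K,z_K$$
is a cap, in this order, for every choice of $y_i\in Y_i$.
\end{lemma}

\begin{proof}
Put $k=4K$, $r=2k+1$ and $M=4^r\leq 2^{18K}$. A random triple of points of $P$ is collinear with probability at most $\ell/N\leq M^{-3}$. So at least half of the $M$-subsets of $P$ are in general position, and by~(\ref{e:ES}) each of those contains a cup or a cap with $r$ points. By double counting, $P$ has at least $\frac12\binom Nr/\binom Mr\geq\frac12(N/M)^r$ such cups and caps. Reflecting if necessary, we may assume that at least half of them are caps.

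Write these caps as $u_0,q_1,u_1,\ldots,q_k,u_k$. Some choice of $u_0,\ldots,u_k$ is shared by at least $N^k/(4M^r)\geq(N/M^3)^k$ of them. Fix it, and let $T_j$ be the set of points occurring as $q_j$. Then $\prod_j|T_j|\geq(N/M^3)^k$ and $|T_j|\leq N$. So at least $k/2$ of the sets $T_j$ have size at least $N/M^6$. Among their indices choose $j_1<\cdots<j_K$, no two consecutive.

Insert one point from each $T_{j_i}$ into the sequence $u_0,\ldots,u_k$. Any three consecutive terms include at most one inserted point, so they form a cap, and hence so does the whole sequence. It remains to take $Y_i=T_{j_i}$, $z_0=u_0$ and $z_i=u_{j_i}$.
\end{proof}

Let $P$ be a set of $N$ points with no $\ell$ collinear points and no $n$ points in convex position. After a rotation its $x$-coordinates are distinct. Put $K=\lceil\sqrt{n\log n}\,\rceil+2$. We may assume that $N\geq\ell\,2^{108K}$, and apply Lemma~\ref{lem:fraction}. The points $z_i$ are not required to lie in $P$, so we may perturb them slightly to ensure that none lies on a line through two points of $P$.

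Fix $i$ with $2\leq i\leq K-1$, and put $u=z_{i-2}$ and $v=z_{i+1}$. The set $Y_i$ lies strictly above the line $uv$. Choose a point $o$ above this line, and let $\lambda_u,\lambda_v,\lambda_o$ be barycentric coordinates with respect to $u,v,o$. On the half-plane $\lambda_o>0$, which contains $Y_i$, define the injective projective map
$$\pi_i=\left(\frac{\lambda_u}{\lambda_o},\frac{\lambda_v}{\lambda_o}\right).$$
To an affine function $g(\xi,\eta)=c_1\xi+c_2\eta+c_3$ there corresponds the affine function $\hat g=c_1\lambda_u+c_2\lambda_v+c_3\lambda_o$ on the original plane. It satisfies
\begin{equation}\label{e:hat}
\hat g=\lambda_o\cdot(g\circ\pi_i)\ \text{ on } Y_i,\qquad \hat g(u)=c_1,\qquad \hat g(v)=c_2.
\end{equation}
In particular, $\pi_i(Y_i)$ has no $\ell$ collinear points. It has no two points on a horizontal or a vertical line, as these correspond to lines through $u$ and through $v$.

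Let $Z\subseteq Y_i$ have at least two points. Call $Z$ \emph{forward} if $\pi_i(Z)$ is a cup with positive slopes, \emph{backward} if $\pi_i(Z)$ is a cap with positive slopes, and \emph{outer} if $\pi_i(Z)$ is a cup with negative slopes.

\begin{claim}\label{c:support}
Suppose that $\pi_i(Z)$ is a cup or a cap, and that $\pi_i(y)\pi_i(y')$ is one of its edges. Then there is an affine function $h$ which vanishes at $y$ and $y'$ and is positive on the rest of $Z$. Moreover, $h$ can be chosen positive
\begin{itemize}
\item on $Y_{i+1}$, if $Z$ is forward,
\item on $Y_{i-1}$, if $Z$ is backward, and
\item on every $Y_j$ with $|j-i|\geq 2$, if $Z$ is outer.
\end{itemize}
\end{claim}

\begin{proof}
Let the edge lie on the line $\eta=s\xi+c$. Take $g=\eta-s\xi-c$ in the case of a cup, take $g=s\xi+c-\eta$ in the case of a cap, and put $h=\hat g$. The first assertion follows from~(\ref{e:hat}). So does the fact that the signs of $(h(u),h(v))$ are $(-,+)$, $(+,-)$ and $(+,+)$ when $Z$ is forward, backward and outer, respectively.

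Let $q\in Y_j$ with $j\neq i$, and write $q-y=\mu(u-y)+\nu(v-y)$. Then $h(q)=\mu h(u)+\nu h(v)$. The points $u,y,v,q$ form a cap in some order. So $u$ is below the line $yv$, and $q$ is above this line if $j=i+1$ and below it otherwise. Hence $\mu<0$ if $j=i+1$, and $\mu>0$ otherwise. In the same way, $\nu<0$ if $j=i-1$, and $\nu>0$ otherwise. In each of the three cases both terms of $h(q)$ are therefore positive.
\end{proof}

Let $a_i$ and $b_i$ be the largest numbers of edges in a cup and in a cap of $\pi_i(Y_i)$ with positive slopes. Let $c_i$ and $d_i$ be the corresponding numbers for negative slopes.

\begin{claim}\label{c:sums}
We have $a_i,b_i,c_i,d_i\leq n-2$ for $2\leq i\leq K-1$, and
$$\sum_{i=2}^{K-1}(a_i+b_i)\leq(K-1)n,\qquad\qquad \sum_{i=2}^{K-1}c_i\leq 2n.$$
\end{claim}

\begin{proof}
A finite set is in convex position if each of its points belongs to a pair whose line has all the remaining points strictly on one side. By Claim~\ref{c:support}, this applies to each of the following:
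\begin{itemize}
\item a subset of $Y_i$ whose image is a cup or a cap;
\item the union of a forward subset of $Y_i$ and a backward subset of $Y_{i+1}$;
\item a union of outer subsets of sets $Y_i$, one from each, whose indices all have the same parity.
\end{itemize}
The first item gives the individual bounds. The second gives $a_i+b_{i+1}\leq n$ for $2\leq i\leq K-2$; if $a_i$ or $b_{i+1}$ is zero, this follows from the individual bounds. Adding these $K-3$ inequalities to $b_2\leq n$ and $a_{K-1}\leq n$ gives the first sum. The third item bounds the sum of $c_i$ over even $i$, and over odd $i$, by $n$.
\end{proof}

It remains to combine the estimates. By Claim~\ref{c:sums} and averaging over the $K-2$ indices, some $i$ satisfies
$$a_i+b_i+c_i\log(2n)\leq n+\frac{3n\log(2n)}{K-2}.$$
Corollary~\ref{cor:two}, applied to $\pi_i(Y_i)$, yields
$$\frac{N}{2^{108K}}\leq|Y_i|\leq \ell\cdot 2n\cdot 2^{a_i+b_i}(2n)^{c_i}\leq\ell\cdot 2n\cdot 2^{\,n+3n\log(2n)/(K-2)}.$$
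By the choice of $K$, this gives $N\leq\ell\cdot 2^{n+O(\sqrt{n\log n})}$ with an absolute implied constant, and Theorem~\ref{thm:main} follows.

\end{document}
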